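# A short proof of inapproximability for heterogeneous facility location

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastasiadis and Deligkas state that no strategyproof mechanism, deterministic or randomized, achieves a 0.851 fraction of the optimal minimum utility when locating two heterogeneous facilities on a segment. We give a half-page proof with better constants: 4/5 for randomized mechanisms and 3/4 for deterministic ones. The proof also closes a gap in the original randomized argument.

## 1. The problem and the results

There are $k$ facilities to be placed at points $y_1,\dots,y_k$ of a segment, scaled to be $[0,1]$. Agent $i$ has a public location $x_i\in[0,1]$ and a private type $t_i\in\{-1,0,1\}^k$. Her utility $u_i(y)$ is the sum over the facilities $j$ of

$$
\begin{cases}
|x_i-y_j| & \text{if } t_{ij}=-1 \text{ (she dislikes } j),\\
1 & \text{if } t_{ij}=0 \text{ (she is indifferent)},\\
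1-|x_i-y_j| & \text{if } t_{ij}=1 \text{ (she likes } j).
\end{cases}
$$

A mechanism maps reported types to a possibly random placement. It is *strategyproof* if no agent can raise her expected utility by misreporting. It is *$\alpha$-approximate* if, on every profile,

$$\min_i \mathbb E\,u_i\ \ge\ \alpha\cdot\mathrm{OPT},\qquad\text{where } \mathrm{OPT}=\max_y\min_i u_i(y).$$

This is how [1] evaluates lotteries; it is called the ex-ante objective in [2]. Since $\mathbb E\min_i u_i\le\min_i\mathbb E\,u_i$, our impossibility results also hold for the expected minimum. They hold a fortiori when locations are private too.

### Previous work

The main impossibility theorem of Anastasiadis and Deligkas [1, Theorems 3 and 4] says that for $k=2$ no strategyproof mechanism, deterministic or randomized, has $\alpha\ge0.851$. They also conclude that exact optimality is impossible for $k\ge2$, even with two agents at public locations. I know of no later improvement or simpler proof. See [3] for related models.

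Their argument splits into cases on the position of one facility and balances two ratios over the position of the other. It then solves a cubic to place an agent at $(13-\sqrt{41})/8$. A second argument treats lotteries. That argument does not cover lotteries that mix its two cases (see the appendix).

### What is new

**Theorem 1.** *Consider a strategyproof, $\alpha$-approximate mechanism for two facilities with public locations.*

**(a)** *With four agents, all at $0$, we have $\alpha\le4/5$.*

**(b)** *With two agents, at $1/3$ and $2/3$, we have $\alpha\le10/11$. If the mechanism is deterministic, then $\alpha\le3/4$.*

This implies the statements of [1] quoted above. Its entire proof is Section 2, which uses no outside result.

The randomized bound in (a) uses four agents, whereas the argument in [1] uses two. More than two are necessary: the appendix gives a strategyproof mechanism with ratio $6/7>0.851$ for any two agents at public locations.

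Section 3 contains two short complements. One reproves the one-facility theorem of [1]. The other finds the exact ratio for types in $\{0,1\}^k$. Neither Section 3 nor the appendix is needed for Theorem 1.

**Credit.** The manipulation we use, pretending to care about a facility, is the one in [1]. Changing the reports of identical agents one at a time is a standard device [4, 2]. I recall the locations $1/3$ and $2/3$ from lower bounds for a single obnoxious facility [5].

## 2. Proof of Theorem 1

**(a)** Start with the types $(0,1),(0,1),(0,-1),(0,-1)$. We may assume $\mathbb E\,y_2\le1/2$, because replacing $y_2$ by $1-y_2$ exchanges liking and disliking facility 2 for agents at $0$.

Change the third type to $(1,-1)$, and then the fourth to $(-1,-1)$. Just before her change, each of these agents has utility $1+y_2$. By strategyproofness, neither change raises $\mathbb E\,y_2$. In the final profile the utilities are

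$$2-y_2,\qquad 2-y_2,\qquad 1-y_1+y_2,\qquad y_1+y_2 .$$

The last two have expected sum $1+2\,\mathbb E\,y_2\le2$, so some agent expects at most $1$. But $y=(1/2,3/4)$ gives everyone $5/4$. Hence $\alpha\le4/5$. ∎

**(b)** Start with both types equal to $(-1,-1)$. The placement $(0,1)$ gives both agents $1$, so the agent at $2/3$ must expect at least $\alpha$. At least half of this comes from one facility, say the first:

$$\mathbb E\,|y_1-\tfrac23|\ \ge\ \tfrac12\alpha. \tag{1}$$

Change her type to $(-1,0)$. She could still report her old type, so (1) holds in the new profile too. Now the placement $(1,1)$ gives both agents $4/3$. The agent at $1/3$ gets at most $2/3$ from the second facility, so

$$\mathbb E\,|y_1-\tfrac13|\ \ge\ \tfrac43\alpha-\tfrac23. \tag{2}$$

On $[0,1]$ these two distances sum to at most $1$. Adding (1) and (2) gives $\alpha\le10/11$.

If the mechanism is deterministic and $\alpha>3/4$, then both distances exceed $1/3$. No point of $[0,1]$ has this property. ∎

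Adding agents of type $(0,0)$ changes no minimum, so the bounds hold for all larger numbers of agents. Adding facilities to which everyone is indifferent adds the same constant to all utilities. Thus (b) rules out optimal strategyproof mechanisms for two agents and every $k\ge2$.

## 3. Two complements

### One facility

**Proposition 2** ([1, Theorem 1]). *For $k=1$, maximize the minimum reported utility of the non-indifferent agents, breaking ties by a fixed linear order. This mechanism is strategyproof.*

The proof works for any feasible region and any utilities strictly monotone in distance, provided the mechanism is well defined.

*Proof.* Suppose an agent obtains $y$ by telling the truth and a strictly preferred $y'$ by lying. There must be other non-indifferent agents, since otherwise $y$ is her favourite point. Let $g$ be their minimum utility. Her lie either removes her from the objective or reverses her preference.

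If $g(y')>g(y)$, then $y'$ beats $y$ under the truth. If $g(y')<g(y)$, then $y$ beats $y'$ under the lie. If $g(y')=g(y)$, then both points are optimal under both reports, so each precedes the other in the tie-breaking order. Each case is a contradiction. ∎

### The exact ratio when nobody dislikes a facility

For types in $\{0,1\}^k$, the *midpoint rule* puts each facility halfway between the extreme agents who like it, or at $1/2$ if there are none. It is shown in [1] to be $3/4$-approximate for $k=2$. We show that it is best possible, even among randomized mechanisms.

**Theorem 3.** *For types in $\{0,1\}^k$, public locations and arbitrarily many agents, the best ratio of a strategyproof mechanism is $(k+1)/(2k)$.*

In particular, with arbitrarily many agents the bound $4/5$ improves to $3/4$. The proof uses the familiar fact that among many independent agents, some agent has little influence (compare [6]).

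*Proof. Impossibility.* Put $m$ agents at each endpoint. Each agent $i$ likes a single facility $J_i$, chosen independently and uniformly. Let $f_j$ be the mechanism's expected value of $y_j$, as a function of these choices. By reflection, assume $\sum_j\mathbb E f_j\le k/2$.

By independence, the centred variables $\mathbb E[f_j\mid J_i]-\mathbb Ef_j$, as $i$ varies, are mutually orthogonal projections of $f_j-\mathbb Ef_j$. Their variances therefore sum to at most $\operatorname{Var}f_j\le1$. So some agent $i$ at $1$ has $\sum_j\operatorname{Var}\mathbb E[f_j\mid J_i]\le k/m$. Since $\Pr[J_i=j]=1/k$,

$$\mathbb E[f_j\mid J_i=j]\le\mathbb Ef_j+k/\sqrt m\qquad\text{for every }j.$$

Change her type to $(1,\dots,1)$. By strategyproofness, the expected value of $y_j$ is now no larger than when she likes only $j$. Averaged over the others' choices, her utility $\sum_jy_j$ is thus at most $k/2+k^2/\sqrt m$.

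Placing every facility at $k/(k+1)$ gives everyone at least $k^2/(k+1)$. Letting $m\to\infty$ gives $\alpha\le(k+1)/(2k)$.

*Attainment.* The midpoint rule is strategyproof, because reporting that one likes a facility can only bring it closer.

Fix an agent. Let $d_j\le1/2$ be her distance to each facility $j$ that she likes, and put $c=\sum d_j\le k/2$. For each such $j$, some agent who likes $j$ lies at distance at least $2d_j$ from her.

In an optimal placement, each agent's total distance to her liked facilities is at most $C=k-\mathrm{OPT}$. Summing the triangle inequalities through the optimal facility locations gives $2c\le C+kC$. Hence

$$\frac{k+1}{2k}\,\mathrm{OPT}\le\frac{k+1}2-\frac ck\le k-c,$$

where the last step uses $c\le k/2$. Her utility is $k-c$. ∎

## Appendix. Two agents do not suffice for the randomized bound

### The gap in [1]

The proof in [1] has an agent of type $(-1,1)$ at $0$, and an agent of type $(0,1)$ or $(-1,1)$ at $x=(13-\sqrt{41})/8$. On the first profile, choose the optimum $(1,x/2)$. On the second, choose $(1,x)$ or $(0,0)$ with equal probability. Neither type gains by imitating the other, and the ratio on the second profile is $(3-x)/(4-2x)>0.92$.

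No other choice of two-agent profiles repairs this.

**Proposition 4.** *For two facilities and two agents at public locations, there is a randomized strategyproof $6/7$-approximate mechanism.*

*Proof.* For each facility we choose a lottery that depends only on the locations and the two reports about that facility.

**Step 1: incentives.** Given any such lotteries, replace each by a Pareto-efficient lottery that is weakly better for both reported preferences. One exists by compactness.

The resulting mechanism is strategyproof. When an agent reports $0$ for a facility, its lottery maximizes the other agent's utility. By efficiency, reporting $1$ instead cannot increase her expected distance from that facility, and reporting $-1$ cannot decrease it. So it remains only to achieve the ratio.

**Step 2: a sufficient condition.** Put $R_i=\max(x_i,1-x_i)$. Agent $i$'s *ideal* utility from a facility is $R_i$ if she dislikes it, and $1$ otherwise. Her *score* from it is seven times her expected utility from it. Define her *demand* by

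$$
N_i(s)=\begin{cases}
\max\{3s,\ \min(5R_i,\ 3s+3-4R_i)\}&\text{if she dislikes it},\\
3s+2-2R_i&\text{otherwise}.
\end{cases}
$$

Demands are nondecreasing in $s$ and at least $3s$. Averaging with weights $(\frac23,\frac13)$ and $(\frac49,\frac59)$ gives

$$\min(5R,\ 3s+3-4R)\le\min\big(2R+1+s,\ \tfrac53(s+1)\big).\tag{3}$$

Fix an optimal placement. Let $s_j$ be the sum of the two agents' utilities from facility $j$ in it, so that $6\,\mathrm{OPT}\le3(s_1+s_2)$. Say that facility $j$ *serves* agent $i$ if its lottery gives her either her ideal or a score of at least $N_i(s_j)$.

*Claim: an agent served by both facilities has total score at least $6\,\mathrm{OPT}$.*

This is clear if both demands are met or both utilities are ideal. An ideal utility from a facility she does not dislike has score $7$, which meets her demand. So, writing $R=R_i$, we may assume that she dislikes facility 1 and scores $7R$ from it, and that her demand is met at facility 2.

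If her second score is at least $3s_2+3-4R$, her total is at least $3(R+1)+3s_2\ge3(s_1+s_2)$. Otherwise, since $2-2R\ge3-4R$, she dislikes facility 2 and scores at least $5R$ from it. Then her total is at least $12R\ge6\,\mathrm{OPT}$. This proves the claim.

**Step 3: the lotteries.** Relabel and reflect so that $A=R_1\le B=R_2=x_2$. Put $\Delta=B-A\le1/2$ and $d=x_2-x_1$. Then $\Delta\le d\le A+B-1$. Classify a facility by the pair (agent 1's report, agent 2's report).

*Kind I: someone reports $0$, or the pair is $(-1,-1)$ and $x_1\ge1/2$.* Choose a point that is ideal for both.

*Kind II: the pair is $(1,1)$, or $(1,-1)$, or it is $(-1,1)$ and $x_1<1/2$.* The respective intervals $[x_1,x_2]$, $[0,x_1]$ and $[x_2,1]$ join ideal points of the two agents. Along the interval, the utility sum equals its maximum $s$. This is $2-d$ for $(1,1)$, and $1+d$ otherwise.

We have $N_1(s)+N_2(s)+d\le7s$:

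- For $(1,1)$, this follows from $4-2A-2B\le2-2d$.
- Otherwise, let $R$ belong to the agent who likes the facility and $R'\le R+d$ to the other. By (3), the latter's demand is at most $3s+\max(0,2R'-2d-1)\le3s+2R-1$. So the demands sum to at most $6s+1=7s-d$.

Hence some point of the interval gives agent 1 her ideal or a score of at least $N_1(s)+d$, and gives agent 2 her ideal or a score of at least $N_2(s)$. Choose that point.

*Kind III: the pair is $(-1,1)$ and $x_1\ge1/2$, or it is $(-1,-1)$ and $x_1<1/2$.* Points between agent 1 and her nearer endpoint (taken to be $1$ if $x_1=1/2$) give her at most $1-A$ and have utility sum at most $1+\Delta$. All other points have utility sum at most $1-\Delta$.

Start with the uniform lottery on $\{0,1\}$, which gives both agents score $7/2$. Mix in agent 2's ideal point, with the least probability that gives her either her ideal or a score of at least $N_2(1+\Delta)$. Let $e\ge0$ be her gain in score.

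In the two respective cases, that ideal point has utilities $(\Delta,1)$ and $(1-A,B)$. So agent 1 loses $e(1-2\Delta)$ or $e(2A-1)/(2B-1)$, which is at most $e(1-2\Delta)$ in both cases. The definition of $N_2$ and (3) give, respectively,

$$e\le\max(0,\ \tfrac32+\Delta-2A)\qquad\text{and}\qquad e\le2\Delta.$$

In both cases $e\le\frac12+\Delta$, so agent 1's score is at least $\frac72-(\frac12+\Delta)(1-2\Delta)\ge3$. Her score is also at least

$$\tfrac72-e\ \ge\ \min\big(2A+2-\Delta,\ \tfrac53(2-\Delta)\big).$$

By (3), it is therefore at least $N_1(1-\Delta)$.

**Step 4: the ratio.** Both facilities serve agent 2. Both also serve agent 1, unless one of them, say facility 1, is of Kind III and gives her at most $1-A$ in the optimal placement. Assume this happens. She scores at least $3$ from every facility, and there are three possibilities.

- She dislikes facility 2. Then $\mathrm{OPT}\le(1-A)+A=1$, and her total is at least $6$.
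- She does not dislike it and gets her ideal from it. Then $\mathrm{OPT}\le3/2$, and her total is at least $10$.
- Otherwise it is of Kind II and she likes it. Her total is at least $3+3s_2+2-2A+d\ge3(1+\Delta)+3s_2\ge3(s_1+s_2)$.

So both agents always have total score at least $6\,\mathrm{OPT}$, that is, expected utility at least $\frac67\mathrm{OPT}$. ∎
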